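\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}
\title[Kirchberg algebras from Cantor actions]{Kirchberg algebras as crossed products of the Cantor set by exact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every countable exact non-amenable group $G$ has continuum many free minimal amenable actions on the Cantor set whose crossed products are pairwise non-isomorphic Kirchberg algebras, and we compute their $K$-theory. In particular, if $G$ is torsion-free and $A$ is any countable torsion-free abelian group, then one of these algebras has $K$-groups $K_0(BG)\oplus A$ and $K_1(BG)$. The construction uses the Euler characteristic as an integer-valued invariant measure for actions that have no invariant probability measure.
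\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In 1991 Spielberg identified the crossed product of a free group acting on its boundary with a Cuntz--Krieger algebra \cite{Spi}. Boundary actions have since supplied many Kirchberg algebras, and their $K$-theory reflects the geometry of the group. For instance, if $G$ is a torsion-free hyperbolic group with $\chi(G)\ne0$, then the unit has order $|\chi(G)|$ in $K_0(C(\partial G)\rtimes G)$ \cite{EM}.

R{\o}rdam and Sierakowski showed that no geometry is needed for existence. A countable group has a free minimal amenable action on the Cantor set whose crossed product is a Kirchberg algebra if and only if it is exact and non-amenable \cite{RS}. Their construction involves many choices and does not identify the resulting algebra. For the free group, Elliott and Sierakowski proved that different choices can give different algebras \cite{ES}. For virtually free groups, Suzuki obtained continuum many algebras and computed their $K$-theory \cite{Su1}. He also constructed examples for general exact groups on spaces of positive dimension \cite{Su2}. The computations on the Cantor set rely on an action of the group on a tree, and they leave the following open.

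\vskip1ex
\noindent\textbf{Question:} Does every exact non-amenable group give rise to more than one Kirchberg algebra through its free minimal amenable actions on the Cantor set? Can one identify such algebras explicitly?
\vskip1ex

\noindent We answer both parts affirmatively. For a countable exact non-amenable group $G$, we obtain actions of this kind with the following properties.
\begin{itemize}
\item There are continuum many whose crossed products are pairwise not stably isomorphic, and for which the unit has infinite order in $K_0$.
\item If $G$ is torsion-free, then for every countable torsion-free abelian group $A$ there is one with $K_0\cong K_0(BG)\oplus A$ and $K_1\cong K_1(BG)$, where the unit corresponds to the class of a point.
\item If $G$ is torsion-free and satisfies the Baum--Connes conjecture, then there is one for which the inclusion $C^*_r(G)\subseteq C(X)\rtimes G$ is an isomorphism on $K$-theory.
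\end{itemize}
All three come from the following result, which is contained in Theorems~\ref{thm:homology} and~\ref{thm:K}.

\begin{theorem*}
Let $G$ be a countable exact non-amenable group, acting minimally with torsion-free stabilizers on a compact metrizable zero-dimensional space $Y$. Let $A$ be a countable torsion-free abelian group. Then $Y$ is a factor of a free minimal amenable action on the Cantor set $X$ such that $C(X)\rtimes G$ is a UCT Kirchberg algebra and
\begin{align*}
K_0(C(X)\rtimes G)&\cong \Ktop_0(G;C(Y))\oplus A,\\
K_1(C(X)\rtimes G)&\cong \Ktop_1(G;C(Y)).
\end{align*}
\end{theorem*}

When $G$ is torsion-free, $Y$ may be a point. We do not determine all the Kirchberg algebras that arise from a given group. That list depends on the group, as we show in \S\ref{sub:obstruction}.

The closest precedent for the method is Higson's proof of the Novikov conjecture for exact groups \cite{Hig}. He observed that the probability measures on an amenable $G$-space form an amenable $G$-space which, being convex, has the same topological $K$-theory as a point. That space is connected and far from minimal. Ozawa and Suzuki achieve simplicity, with control of $K$-theory, by letting $G$ act on noncommutative algebras \cite{OS}.

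To stay with the Cantor set, we keep only one consequence of convexity: the Euler characteristic is an invariant, integer-valued, finitely additive measure of total mass one. Since such a measure takes negative values, a pattern can be inserted into every orbit along a set of measure zero. This allows us to make the action minimal one open set at a time without losing control of its homology. The insertion of patterns along sparse sets is a familiar way to build minimal subshifts \cite{Ele,FSZ}, and our gluing condition is a variant of the contractibility of Poirier and Salo \cite{PS}.

We fix notation and state the results we quote in \S\ref{sec:prelim}. In \S\ref{sec:lemmas} we prove lemmas on sparse sets, comparison and the Euler characteristic. The spaces from which our actions are assembled are described in \S\ref{sub:models}, the main theorems are proved in \S\ref{sub:main}, and an obstruction is given in \S\ref{sub:obstruction}. In \S\ref{sec:summary} we collect the consequences and tabulate some examples.

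\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a countably infinite group with identity $e$.

\subsection{Zero-dimensional actions} For background see \cite{RS,Wag}.

A \emph{$G$-space} is a nonempty compact metrizable zero-dimensional space on which $G$ acts by homeomorphisms, and a \emph{$G$-map} is a continuous equivariant map. The shift on $C^G$ is given by $(gx)(a)=x(g^{-1}a)$. We make $C(X,\Z)$ a $G$-module by $(gf)(x)=f(g^{-1}x)$.

\begin{definition}
A clopen subset $V$ of a $G$-space is \emph{full} if it meets every orbit. For a finite set $K\subseteq G$, it is \emph{$K$-sparse} if $V\cap gV=\emptyset$ for all $g\in K\setminus\{e\}$.
\end{definition}

Given finite sets $E,E'\subseteq G$, a sufficiently sparse $V$ has the following property: for each point $x$, every left translate of $E$ meets at most one of the sets $gE'$ with $g^{-1}x\in V$.

For nonnegative $f,f'\in C(X,\Z)$, write $f\precsim f'$ if $f$ is a finite sum $\sum_g f_g$ of nonnegative elements of $C(X,\Z)$ with $\sum_g gf_g\le f'$. This is the preorder of the clopen type semigroup, and it is transitive and additive. Integers are regarded as constant functions. Thus $2\precsim1_V$ means that there are two injections $X\to V$ with disjoint ranges, each of the form $x\mapsto\gamma(x)x$ with $\gamma\colon X\to G$ locally constant. By Tarski's theorem, if $X$ has no invariant probability measure, then $n+1\precsim n$ for some $n\geq1$ \cite[Theorem~9.1]{Wag}.

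\subsection{Homology and charges} For background see \cite{Bro,Mat}.

We write $H_n(G,X):=H_n(G;C(X,\Z))$. This is the homology of the transformation groupoid, and it takes inverse limits of $G$-spaces to direct limits. For $F,F'\in C(X,\Z^k)$, we write $F\sim F'$ if corresponding coordinates have the same class in the group of coinvariants $H_0(G,X)$.

\begin{definition}
A \emph{charge} on a $G$-space $X$ is a $G$-invariant homomorphism $\kappa\colon C(X,\Z)\to\Z$ with $\kappa(1)=1$.
\end{definition}

A charge need not be positive or bounded. A countable product of $G$-spaces with charges carries a product charge, because a locally constant function depends on finitely many factors. Integration against a charge on $X'$ is a $G$-module map $C(X\times X',\Z)\to C(X,\Z)$ that fixes $C(X,\Z)$.

\subsection{Amenable actions} For background see \cite{BO}.

An action on a compact space $X$ is \emph{amenable} if for each finite $S\subseteq G$ and $\varepsilon>0$ there are a finite set $R\subseteq G$ and a continuous map $m\colon X\to\Prob(R)\subseteq\ell^1(G)$ with
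\begin{equation}\label{eq:amenable}
\|m(sx)-s\,m(x)\|_1<\varepsilon\qquad(x\in X,\ s\in S).
\end{equation}
If $X$ is zero-dimensional, then $m$ can be taken locally constant. A group is exact if and only if it acts amenably on some compact space \cite{Oz}. An amenable action of a non-amenable group has no invariant probability measure. A $G$-space that admits a $G$-map to a free (or amenable) $G$-space is itself free (or amenable).

\subsection{Crossed products and $K$-theory}\label{sub:K} For background see \cite{BCH,MV}. All crossed products are reduced.

If $X$ is a free minimal amenable $G$-space, then $C(X)\rtimes G$ is simple \cite{AS} and nuclear \cite{BO}, and it satisfies the UCT \cite{Tu}. If in addition $2\cdot1_U\precsim1_U$ for every clopen set $U$, then it is purely infinite \cite[Theorem~4.1]{RS}. It is then a Kirchberg algebra, and is determined by $(K_0,[1],K_1)$ by the Kirchberg--Phillips theorem \cite{Phi}.

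Equivariant $K$-homology with coefficients in a separable $G$-$C^*$-algebra $B$ is a homology theory on proper $G$-CW complexes. Its value at $G/\Lambda$ is $K_*(B\rtimes\Lambda)$, and its value at $\underline{E}G$ is $\Ktop_*(G;B)$. We write $k_*(B)$ for its value at $EG$. The functor $k_*$ has six-term exact sequences for mapping cones, and there is a natural Atiyah--Hirzebruch spectral sequence
\begin{equation}\label{eq:ss}
E^2_{pq}=H_p(G;K_q(B))\Longrightarrow k_{p+q}(B).
\end{equation}
We need two facts about a $G$-space $X$.
\begin{enumerate}
\item[(K1)] If $X$ has torsion-free stabilizers, then $k_*(C(X))\to\Ktop_*(G;C(X))$ is an isomorphism.
\item[(K2)] If $X$ is amenable, then the assembly map $\Ktop_*(G;C(X))\to K_*(C(X)\rtimes G)$ is an isomorphism \cite{Tu,Hig}.
\end{enumerate}
For (K1), note that a finite subgroup $\Lambda$ acts freely on $X$ and so has a clopen fundamental domain. Hence the corresponding map for $\Lambda$ is an isomorphism, both sides being $K_*(C(X/\Lambda))$. Induction over the cells of $\underline EG$ now shows that $EG\times\underline EG\to\underline EG$ induces an isomorphism.

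The edge map $H_0(G,X)\to k_0(C(X))$ of \eqref{eq:ss} sends $[1]$ to an element $u_X$, which assembles to the class of the unit. If $G$ is torsion-free and $X$ is a point, then $k_*(\mathbb C)$ is the compactly supported $K$-homology $K_*(BG)$, and $u_X$ is the class of a point.

\section{Three technical lemmas}\label{sec:lemmas}

The first lemma is standard.

\begin{lemma}\label{lem:sparse}
Let $X$ be a free $G$-space and let $K\subseteq G$ be finite. Then $X$ has a finite partition into $K$-sparse clopen sets, and every full clopen set $U$ contains a full $K$-sparse clopen set.
\end{lemma}

\begin{proof}
We may assume that $e\in K=K^{-1}$. Every point has a $K$-sparse clopen neighborhood, so compactness gives a partition $V_1,\dots,V_r$. Put $U_0=\emptyset$ and $U_j=U_{j-1}\cup((U\cap V_j)\setminus KU_{j-1})$. Then $U_r$ is $K$-sparse and $U\subseteq KU_r$.
\end{proof}

The next lemma is a comparison statement. Results of this kind were obtained by Glasner and Liu for amenable groups \cite{GL}, and by Elek and Tim\'ar for minimal amenable groupoids \cite{ET}. We need it without minimality, so we give a proof. The rounding step adapts an argument of Lenstra, Shmoys and Tardos \cite{LST}.

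\begin{lemma}\label{lem:compress}
Suppose that $G$ is non-amenable. Let $X$ be a free amenable $G$-space, and let $U\subseteq X$ be a full clopen set. Then $k\precsim 1_U$ for every $k\ge1$. Moreover, for every $f\in C(X,\Z)$ there is a clopen set $U'\subseteq U$ with $f\sim1_{U'}$.
\end{lemma}

\begin{proof}
We first claim that, for a clopen set $V$ and integers $k,N\ge1$,
\begin{equation}\label{eq:round}
Nk\precsim N\cdot1_V\quad\Longrightarrow\quad k\precsim2\cdot1_V.
\end{equation}
The hypothesis gives a finite set $S\subseteq G$ and nonnegative functions $f_{i,g}\in C(X,\Z)$, for $1\le i\le k$ and $g\in S$, with $\sum_gf_{i,g}=N$ and $\sum_{i,g}gf_{i,g}\le N\cdot1_V$. Form a bipartite graph with left vertices $X\times\{1,\dots,k\}$ and right vertices $V$, joining $(x,i)$ to $gx$ by an edge of weight $f_{i,g}(x)$ whenever this is positive. The weights sum to $N$ at each left vertex and to at most $N$ at each right vertex.

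Choose a locally constant $m\colon X\to\Prob(R)$ satisfying \eqref{eq:amenable} with $\varepsilon=1/3$. For a vertex $v$ lying over $x\in X$, define a probability measure $\xi_v$ on the orbit of $x$ by $\xi_v(a^{-1}x)=m(x)(a)$. For adjacent vertices $v$ and $v'$ we have
\[
\sum_o\min\{\xi_v(o),\xi_{v'}(o)\}=1-\tfrac12\|\xi_v-\xi_{v'}\|_1>\tfrac56.
\]
Each point $o$ lies in the support of $\xi_v$ for at most $L:=(k+1)|R|$ vertices $v$.

We now remove all cycles of length at most $L$. Such a cycle is specified by a starting point in $X$ and one of finitely many sequences of labels $(i,g)$. Partition $X$ into clopen sets so sparse that two such cycles starting at distinct points of one set are disjoint. Go once through the pairs consisting of a label sequence and a set of the partition. On every corresponding cycle of the current graph, subtract from the odd-numbered edges their least weight, add that amount to the even-numbered edges, and delete the edges of weight zero. This destroys the cycle, creates no edges, preserves the sum at each vertex, and keeps the weights locally constant. The final graph has no cycle of length at most $L$.

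For each point $o$ and each $t>0$, the finite set $\{v:\xi_v(o)>t\}$ therefore spans a forest. In each of its components choose a root uniformly at random, and orient the edges towards the root. Let $q_{o,t}(v,v')$ be the probability that there is an edge oriented from $v$ to $v'$, and put $q(v,v')=\sum_o\int_0^1q_{o,t}(v,v')\,dt$. Then $q$ is locally constant on the edges, and
\[
\sum_{v'}q(v,v')\le1,\qquad q(v,v')+q(v',v)>\tfrac56\quad\text{for adjacent }v,v'.
\]
If a left vertex has only one neighbor, assign it to that neighbor. The edge has weight $N$, so the neighbor has no other edge. Any other left vertex $v$ has a neighbor $v'$ with $q(v,v')\le1/2$. Assign $v$ to the first such neighbor in a fixed ordering of $S$. Then $q(v',v)>1/3$, so at most two vertices are assigned to $v'$. The assignment is locally constant, which proves \eqref{eq:round}.

Next, choose a finite set $D\subseteq G$ with $X=D^{-1}U$, and choose $b\in G$ with $D\cap Db=\emptyset$. Let $V$ be a full clopen set so sparse that its translates by $D\cup Db$ are pairwise disjoint. Each point of $V$ is moved into $U$ by an element of $D$ and also by an element of $Db$, so $2\cdot1_V\precsim1_U$. By Tarski's theorem there is $n$ with $n+1\precsim n$, and then $j\precsim n$ for all $j$. Since $V$ is full, $n\precsim N\cdot1_V$ for some $N$. Thus $Nk\precsim N\cdot1_V$, and \eqref{eq:round} gives $k\precsim1_U$.

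In particular $2\precsim1$, so there is a function $c\ge1$ with $c\sim0$. Adding a multiple of $c$ makes a given $f$ nonnegative. Then $f\precsim1_U$, so $f$ is equivalent to a function lying between $0$ and $1_U$.
\end{proof}

For a finite set $R\subseteq G$, let $C_R$ be the Stone space of the countable Boolean algebra of subsets of $\Prob(R)$ generated by the closed rational half-spaces. Taking limits of ultrafilters gives a continuous map $p\colon C_R\to\Prob(R)$. Taking principal ultrafilters gives a map $j\colon\Prob(R)\to C_R$, in general discontinuous, with $p\circ j=\mathrm{id}$. We apply $p$ and $j$ coordinatewise to configurations.

\begin{lemma}\label{lem:euler}
Let $Q\subseteq\Prob(R)^G$ be nonempty, closed, convex and invariant. Then the $G$-space $p^{-1}(Q)\subseteq C_R^G$ carries a charge.
\end{lemma}

\begin{proof}
By a theorem of Hadwiger, the group generated by the indicator functions of compact convex subsets of $\R^d$ admits a homomorphism $\chi$ to $\Z$ that takes the value $1$ on each nonempty such set \cite[Theorem~I.7.4]{Bar}.

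Suppose that $f\in C(C_R^G,\Z)$ depends only on the coordinates in a finite set $E$. Then $f\circ j$, regarded as a function on $\Prob(R)^E$, is an integer polynomial in indicator functions of closed half-spaces. Hence $f\circ j=\sum_in_i1_{P_i}$, where the $P_i$ are compact and convex. Let $Q_E$ be the projection of $Q$ to $\Prob(R)^E$, and put
\[
\kappa(f):=\chi\big((f\circ j)1_{Q_E}\big)=\sum_{i\,:\,P_i\cap Q_E\ne\emptyset}n_i.
\]
The first expression is independent of the decomposition. The second is unchanged when $E$ is enlarged, and also when $f$ is translated. So $\kappa$ is an invariant homomorphism with $\kappa(1)=1$. If $f$ vanishes on $p^{-1}(Q)$, then $f\circ j$ vanishes on $Q_E$ and $\kappa(f)=0$. Thus $\kappa$ descends to $C(p^{-1}(Q),\Z)$.
\end{proof}

\section{Realizations of Kirchberg algebras}\label{sec:main}

In \S\ref{sub:models} and \S\ref{sub:main}, the group $G$ is exact and non-amenable, and $Y$ is a minimal $G$-space with torsion-free stabilizers.

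\subsection{A construction of free amenable extensions}\label{sub:models}

Our spaces are products of shift spaces in which configurations can be glued. Gluing weakens the defining constraint slightly, and a parameter $\lambda$ keeps track of this.

\begin{definition}
A \emph{layer} consists of a compact metrizable zero-dimensional alphabet $C$ and an increasing family $(\Omega(\lambda))_{1\le\lambda\le2}$ of closed invariant subsets of $C^G$ with the following properties.
\begin{enumerate}
\item[(L1)] $\Omega(1)$ carries a charge.
\item[(L2)] There is a finite set $T\subseteq G$ such that, for each $\lambda$, a configuration lies in $\Omega(\lambda)$ whenever it agrees on each set $aT$ with some element of $\Omega(\lambda)$.
\item[(L3)] For $\lambda<\lambda'$ there are a finite set $K\ni e$ and a $G$-map
\[
h\colon\{0,1\}^G\times\Omega(\lambda)\times\Omega(\lambda)\to\Omega(\lambda')
\]
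such that $h(t,x,x')(a)$ depends on $t$ only through $t|_{aK}$, equals $x'(a)$ if $t(a)=1$, and equals $x(a)$ if $t|_{aK}=0$.
\end{enumerate}
\end{definition}

A full shift on a finite alphabet is a layer that does not depend on $\lambda$. We need two further examples.

\begin{example}\label{ex:color}
For $g\in G$ of infinite order and all $\lambda$, let
\[
\Omega(\lambda)=\{x\in\{1,2,3\}^G:x(a)\ne x(ag)\text{ for all }a\in G\}.
\]
This space satisfies (L2), and $g$ fixes none of its points. It is a product, over the left cosets of $\langle g\rangle$, of copies of the space of proper $3$-colorings of $\Z$. On each factor, give mass $1$ to each of the three shifts of $\cdots123123\cdots$ and mass $-1$ to each of the two shifts of $\cdots1212\cdots$. The product of these signed measures is a charge.

For (L3), compare \cite[Proposition~3.4]{PS}. Color $a$ with $x'(a)$ if $t(a)=1$, and with $x(a)$ if $t$ vanishes at $a$, $ag$ and $ag^{-1}$. Color the remaining sites in three rounds. In round $i$, each uncolored site $a$ with $x(a)=i$ takes the least color not yet used at $ag^{\pm1}$. Neighbors are never colored in the same round, so the result is proper. One may take $K=\{g^n:|n|\le4\}$.
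\end{example}

\begin{example}\label{ex:reiter}
Let $S\ni e$ be a finite symmetric subset of $G$, and let $\varepsilon>0$. For a finite set $R\subseteq G$, let $Q(\lambda)$ be the set of $\xi\in\Prob(R)^G$ with
\[
\|\xi(a)-s\,\xi(as)\|_1\le\lambda\varepsilon\qquad(a\in G,\ s\in S).
\]
By exactness we can choose $R$ so that $Q(1)\neq\emptyset$: take $\xi(a)=m(a^{-1}x)$ with $m$ as in \eqref{eq:amenable}. Put $\Omega(\lambda)=p^{-1}(Q(\lambda))\subseteq C_R^G$. Then (L1) holds by Lemma~\ref{lem:euler}, and (L2) holds with $T=S$.

For (L3), choose $n$ with $4/n\le(\lambda'-\lambda)\varepsilon$. Let $d(a)\in[0,\infty]$ be the distance from $a$ to $t^{-1}(1)$ in the graph with edges $\{a,as\}$, and put $\rho(a)=\max\{0,1-d(a)/n\}$. Define $h(t,x,x')(a)$ to be $x(a)$ if $\rho(a)=0$, and $x'(a)$ if $\rho(a)=1$. Otherwise let it be a symbol whose image under $p$ is within $1/n$ of
\[
(1-\rho(a))\,p(x(a))+\rho(a)\,p(x'(a)),
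\]
chosen as a locally constant function of $(\rho(a),x(a),x'(a))$. Since $|\rho(a)-\rho(as)|\le1/n$, the result satisfies the defining inequality with bound $\lambda\varepsilon+4/n$. So (L3) holds with $K=S^n$.
\end{example}

\begin{definition}
A \emph{model} $Z$ is a family of $G$-spaces
\[
Z(\lambda)=Y\times\prod_{i\in I}\Omega_i(\lambda)\qquad(1\le\lambda\le2),
\]
where $(\Omega_i)_{i\in I}$ is a countable family of layers. We require that it include Example~\ref{ex:color} for every $g$ of infinite order, and Example~\ref{ex:reiter} for a sequence $(S_n,\varepsilon_n)$ with $S_n\nearrow G$ and $\varepsilon_n\to0$.
\end{definition}

Each $Z(\lambda)$ is free, since nontrivial elements of finite order have no fixed points in $Y$. It is also amenable, as witnessed by the maps $x\mapsto p(x(e))$ on the layers of Example~\ref{ex:reiter}. Restricting to $Z(1)$ and integrating against the product charge gives a $G$-module map
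\[
\E\colon C(Z(\lambda),\Z)\to C(Y,\Z)
\]
that fixes $C(Y,\Z)$. In particular, $H_n(G,Y)\to H_n(G,Z(\lambda))$ is injective for all $n$.

A point of $Z(\lambda)$ has a $Y$-coordinate and further coordinates indexed by $I\times G$. We tacitly extend each $F\in C(Z(\lambda),\Z^k)$ to a locally constant function on $Y\times\prod_iC_i^G$, where $C_i$ is the alphabet of $\Omega_i$. A \emph{window} for $F$ is a finite set $J\times E\subseteq I\times G$ such that $F$ depends only on the $Y$-coordinate and the coordinates in $J\times E$. A pair of points $(z,z')$ is \emph{homoclinic} if they have the same $Y$-coordinate and differ in finitely many other coordinates. For such a pair, the sum
\[
\Delta_{z,z'}(F):=\sum_{g\in G}\big(F(gz')-F(gz)\big)
\]
has finitely many nonzero terms.

\begin{lemma}\label{lem:homotopy}
Let $Z$ be a model and let $\lambda<\lambda'$.
\begin{enumerate}
\item For $n\ge1$, the image of the restriction map $H_n(G,Z(\lambda'))\to H_n(G,Z(\lambda))$ lies in the image of $H_n(G,Y)$.
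\item Let $f\in C(Z(\lambda'),\Z)$ and $d\in\Z$. Suppose that $\Delta_{z,z'}(f)\in d\Z$ for every homoclinic pair in $Z(\lambda')$. Then $f\sim\E f+df'$ on $Z(\lambda)$ for some $f'\in C(Z(\lambda),\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=Z(\lambda)\times_YZ(1)$, with projections $\pi_0$ and $\pi_1$. Integration over the layers of the second factor is a $G$-module map $C(W,\Z)\to C(Z(\lambda),\Z)$ that takes $f\circ\pi_0$ to $f$ and $f\circ\pi_1$ to $\E f$. It therefore suffices to compare $\pi_0^*$ and $\pi_1^*$.

Fix $F\in C(Z(\lambda'),\Z^k)$ with window $J\times E$, and let $M$ be the $G$-module generated by its coordinates. For $i\in J$ take maps $h_i$ as in (L3), with a common set $K$. Partition $W$ into clopen sets $V_1,\dots,V_r$ so sparse that, for each $w$ and $l$, at most one $g\in EK$ satisfies $g^{-1}w\in V_l$. Define $t_l(w)\in\{0,1\}^G$ by declaring that $t_l(w)(g)=1$ exactly when $g^{-1}w\in V_1\cup\dots\cup V_l$. Let $\theta_l(w)\in Z(\lambda')$ be obtained from $\pi_0(w)$ by replacing its $i$th layer, for each $i\in J$, with
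\[
h_i\big(t_l(w),\pi_0(w)_i,\pi_1(w)_i\big).
\]
The $\theta_l$ are $G$-maps, $\theta_0=\pi_0$, and $\theta_r^*=\pi_1^*$ on $M$.

Fix $l\geq1$. For $w\in V_l$, define $\mu(w)$ in the same way as $\theta_{l-1}(w)$, but with the value of $t_{l-1}(w)$ at $e$ changed to $1$. Then $\mu(w)$ and $\theta_{l-1}(w)$ differ only in $J\times K^{-1}$. For $f\in C(Z(\lambda'),\Z)$ and $g\in G$, define $\psi_g(f)\in C(W,\Z)$ to be zero off $V_l$ and
\[
\psi_g(f)(w)=f(g\mu(w))-f(g\theta_{l-1}(w))\qquad(w\in V_l).
\]
For each $f$, only finitely many $\psi_g(f)$ are nonzero. By sparseness, $t_l(w)$ and $t_{l-1}(w)$ differ at no more than one point of $EK$. It follows that
\begin{equation}\label{eq:step}
f\circ\theta_l-f\circ\theta_{l-1}=\sum_gg\,\psi_g(f)
\end{equation}
when $f$ is a coordinate of $F$.

Since $\psi_g(af)=\psi_{a^{-1}g}(f)$, the map $f\mapsto\sum_gg\otimes\psi_g(f)$ is a $G$-module map into $\Z G\otimes C(W,\Z)$, where $G$ acts on the first factor. So \eqref{eq:step} holds on $M$, and the restriction of $\theta_l^*-\theta_{l-1}^*$ to $M$ factors through this induced module. Induced modules have no homology in positive degrees, so $\pi_0^*$ and $\pi_1^*$ agree on $H_n(G;M)$ for $n\ge1$. Every homology class comes from a finitely generated submodule, and (1) follows.

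For (2), take $F=f$. The right side of \eqref{eq:step} is equivalent to $\sum_g\psi_g(f)$, whose value at $w\in V_l$ is $\Delta_{\theta_{l-1}(w),\mu(w)}(f)\in d\Z$. Now sum over $l$ and integrate.
\end{proof}

Next we insert a given pattern into a configuration, first at one site and then along a full set.

\begin{lemma}\label{lem:patch}
Let $\lambda<\lambda'$, let $(z,z')$ be a homoclinic pair in $Z(\lambda)$, and let $F\in C(Z(\lambda'),\Z^k)$. There are a window $J\times E'$ for $F$, a nonempty clopen set $O\subseteq Y$, and continuous maps $P,P'\colon Z(\lambda)\to Z(\lambda')$ that change only coordinates in $J\times E'$, such that
\[
F(Pw)=F(z)\quad\text{and}\quad\Delta_{Pw,P'w}(F)=\Delta_{z,z'}(F)
\]
whenever $w$ has $Y$-coordinate in $O$. Moreover, $E'$ contains the set $T$ of \textup{(L2)} for each layer in $J$.
\end{lemma}

\begin{proof}
Choose a window $J\times E$ outside which $z$ and $z'$ agree, such that $E$ contains $e$ and the sets $T$ of the layers in $J$. The set $E_1=EE^{-1}E$ contains every left translate of $E$ that meets $E$. Take $h_i$ and $K$ as before, and put $E'=E_1K^{-1}$.

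Obtain $Pw$ from $w$ by replacing its $i$th layer with $h_i(1_{E_1},w_i,z_i)$ for each $i\in J$. Then $Pw$ agrees with $z$ on $J\times E_1$. Obtain $P'w$ from $Pw$ by copying in the coordinates of $z'$ on $J\times E$. On each translate of $E$, the layers of $P'w$ in $J$ agree with those of $z'$ or with those of $Pw$. So $P'w\in Z(\lambda')$ by (L2).

Only the elements $g\in EE^{-1}$ contribute to the two sums $\Delta$, and for these we have $g^{-1}E\subseteq E_1$. It therefore suffices to take for $O$ a clopen neighborhood of the $Y$-coordinate of $z$ on which the finitely many functions $w\mapsto F(gw)$, $g\in EE^{-1}$, do not depend on the $Y$-coordinate.
\end{proof}

\begin{corollary}\label{cor:group}
Let $\lambda>1$ and $f\in C(Z(\lambda),\Z)$. As $(z,z')$ ranges over the homoclinic pairs in $\bigcup_{\lambda'<\lambda}Z(\lambda')$, the integers $\Delta_{z,z'}(f)$ form a subgroup of $\Z$.
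\end{corollary}

\begin{proof}
Interchanging $z$ and $z'$ changes the sign, so we need only consider sums. Let $(z,z')$ and $(w,w')$ be homoclinic pairs in $Z(\lambda_1)$, and let $\lambda_1<\lambda_2<\lambda$. Apply Lemma~\ref{lem:patch} to $\lambda_1<\lambda_2$, $(z,z')$ and $f$. Let $D\subseteq G$ be the finite set of sites at which $w$ and $w'$ differ. By minimality, infinitely many elements of $G$ move the $Y$-coordinate of $w$ into $O$. After translating $(w,w')$, which does not change $\Delta_{w,w'}$, we may assume that this coordinate lies in $O$ and that no translate of $E'$ meets both $E'$ and $D$.

Let $\hat w$ agree with $P'w$ on $J\times E'$ and with $w'$ elsewhere. Then $\hat w\in Z(\lambda_2)$ by (L2), and
\[
\Delta_{Pw,\hat w}(f)=\Delta_{Pw,P'w}(f)+\Delta_{P'w,\hat w}(f)=\Delta_{z,z'}(f)+\Delta_{w,w'}(f).\qedhere
\]
\end{proof}

Let $\beta$ be the product charge on $\{1,2,3\}^G$ in which the symbols $1$, $2$ and $3$ have masses $1$, $1$ and $-1$.

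\begin{lemma}\label{lem:insert}
Let $\lambda<\lambda'$, let $(z,z')$ be a homoclinic pair in $Z(\lambda)$, and let $F\in C(Z(\lambda'),\Z^k)$. Put $W=Z(\lambda)\times\{1,2,3\}^G$. There is a full clopen set $U\subseteq W$, and for each clopen $U'\subseteq U$ a $G$-map $\theta_{U'}\colon W\to Z(\lambda')$ over $Y$, such that
\begin{enumerate}
\item $F\circ\theta_\emptyset$ has the constant value $F(z)$ on $U$;
\item $\int F(\theta_\emptyset(w,t))\,d\beta(t)=F(w)$ for all $w\in Z(\lambda)$; and
\item $F\circ\theta_{U'}\sim F\circ\theta_\emptyset+\Delta_{z,z'}(F)1_{U'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $J$, $E'$, $O$, $P$ and $P'$ from Lemma~\ref{lem:patch}. The preimage of $O$ in $Z(\lambda)$ is full because $Y$ is minimal. By Lemma~\ref{lem:sparse} it contains a full clopen set $V$ so sparse that, for each $w$, every translate of $E'$ meets at most one set $gE'$ with $g^{-1}w\in V$. By Lemma~\ref{lem:compress} there are locally constant maps $\gamma_1,\gamma_2\colon Z(\lambda)\to G$ such that the maps $w\mapsto\gamma_l(w)w$ are injections into $V$ with disjoint ranges. Put
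\[
U=\bigcup_{l=1,2}\big\{\gamma_l(w)\cdot(w,t):(w,t)\in W,\ t(e)\in\{l,3\}\big\}.
\]
This is a clopen subset of $V\times\{1,2,3\}^G$. It is full, because every symbol lies in $\{1,3\}$ or in $\{2,3\}$. Both of these sets of symbols have mass zero, so
\begin{equation}\label{eq:null}
\int1_U(w,t)\,d\beta(t)=0\qquad(w\in Z(\lambda)).
\end{equation}

Obtain $\theta_{U'}(w,t)$ from $w$ as follows. For each $g$ with $g^{-1}(w,t)\in U\setminus U'$, copy in the coordinates of $gP(g^{-1}w)$ on $J\times gE'$. For each $g$ with $g^{-1}(w,t)\in U'$, do the same with $P'$. Any translate of $E'$ sees at most one of these changes. Hence the result lies in $Z(\lambda')$ by (L2), statement (1) holds, and
\[
F(\theta_\emptyset(w,t))=F(w)+\sum_g1_U(g^{-1}(w,t))\big[F(gP(g^{-1}w))-F(w)\big].
\]
The sum is finite and the brackets do not depend on $t$, so (2) follows from \eqref{eq:null}. Similarly, the value of $F\circ\theta_{U'}-F\circ\theta_\emptyset$ at $(w,t)$ is
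\[
\sum_g1_{U'}(g^{-1}(w,t))\big[F(gP'(g^{-1}w))-F(gP(g^{-1}w))\big].
\]
Translating the term indexed by $g$ by $g^{-1}$ gives the equivalent function $1_{U'}(w,t)\Delta_{Pw,P'w}(F)$. This equals $\Delta_{z,z'}(F)1_{U'}(w,t)$, which proves (3).
\end{proof}

\subsection{Minimal actions with prescribed invariants}\label{sub:main}

Fix a countable abelian group $H$ containing $H_0(G,Y)$ such that $H/H_0(G,Y)$ is torsion-free.

\begin{definition}
A \emph{stage} is a triple $(Z,\lambda,\phi)$ consisting of a model $Z$, a number $\lambda\in(1,2]$ and a homomorphism $\phi\colon H_0(G,Z(\lambda))\to H$. We require that $\phi$ extend the inclusion of $H_0(G,Y)$ and factor through restriction to $Z(\lambda_0)$ for some $\lambda_0<\lambda$.

For $F\in C(Z(\lambda),\Z^k)$, an \emph{$F$-refinement} of this stage is a stage $(Z',\lambda',\phi')$ together with a $G$-map $\theta\colon Z'(\lambda')\to Z(\lambda)$ over $Y$, such that $\phi'(F\circ\theta)=\phi(F)$ and the image of $\theta$ lies in $Z(\lambda'')$ for some $\lambda''<\lambda$.
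\end{definition}

\begin{proposition}\label{prop:refine}
Let $(Z,\lambda,\phi)$ be a stage and let $F\in C(Z(\lambda),\Z^k)$.
\begin{enumerate}
\item For each $a\in H$ there is an $F$-refinement with $a$ in the image of $\phi'$.
\item For each clopen $B\subseteq Z(\lambda)$ there is an $F$-refinement with $\theta^{-1}(B)$ empty or full.
\item For each $f\in C(Z(\lambda),\Z)$ with $\phi(f)=0$ there is an $F$-refinement with $f\circ\theta\sim0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a factorization of $\phi$ through $H_0(G,Z(\lambda_0))$. It defines a homomorphism on $H_0(G,Z(\lambda_1))$ for each $\lambda_1\ge\lambda_0$, which we also call $\phi$. Choose $\lambda_0<\lambda_1<\lambda_2<\lambda_3<\lambda$.

For (1), add the layer $\{0,1\}^G$ to $Z$, put $\lambda'=\lambda_1$, and let $\theta$ be the projection. Fix $z\in Z(1)$, and define
\[
\phi'(f)=\phi\big(f(\,\cdot\,,0)\big)+\Delta_{(z,0),(z,1_{\{e\}})}(f)\,a.
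\]
This is invariant, agrees with $\phi$ on functions that do not involve the new layer, and sends the function $(w,t)\mapsto t(e)$ to $a$.

For (2) and (3), add the layer $\{1,2,3\}^G$ to $Z$, put $\lambda'=\lambda_1$, and let $\phi'$ be integration against $\beta$ followed by $\phi$. This is a stage, and it remains to choose $\theta$.

In (2), if $B$ misses $Z(\lambda_1)$, we take the projection. Otherwise choose $z\in B\cap Z(\lambda_1)$, and apply Lemma~\ref{lem:insert} to $\lambda_1<\lambda_2$, the pair $(z,z)$ and the function $(F,1_B)$. Then $\theta_\emptyset$ gives an $F$-refinement, and $\theta_\emptyset^{-1}(B)$ contains the full set $U$.

In (3), let $d\Z$ be the subgroup given by Corollary~\ref{cor:group}. We may suppose that $\lambda_1$ was chosen so that $Z(\lambda_1)$ contains a homoclinic pair with $\Delta_{z,z'}(f)=d$. Lemma~\ref{lem:homotopy}(2), applied to $\lambda_2<\lambda_3$, gives $f\sim\E f+df'$ on $Z(\lambda_2)$. If $d=0$ we take $f'=0$. Applying $\phi$ yields $[\E f]+d\phi(f')=0$. Since $H/H_0(G,Y)$ is torsion-free, $\phi(f')=[r]$ for some $r\in C(Y,\Z)$, and then $\E f+dr\sim0$ on $Y$. So the function $u=f'-r$ on $Z(\lambda_2)$ satisfies
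\[
f\sim du\qquad\text{and}\qquad\phi(u)=0.
\]
Apply Lemma~\ref{lem:insert} to $\lambda_1<\lambda_2$, the pair $(z,z')$ and the function $(F,f,u)$. By Lemma~\ref{lem:compress} there is a clopen set $U'\subseteq U$ with $1_{U'}\sim-u\circ\theta_\emptyset$. Put $\theta=\theta_{U'}$. Then
\[
f\circ\theta\sim f\circ\theta_\emptyset+d1_{U'}\sim d\,(u\circ\theta_\emptyset+1_{U'})\sim0.
\]
Finally, $\phi'(1_{U'})=-\phi(u)=0$, so $\phi'(F\circ\theta)=\phi'(F\circ\theta_\emptyset)=\phi(F)$.
\end{proof}

\begin{theorem}\label{thm:homology}
Let $G$ be a countable exact non-amenable group, and let $Y$ be a minimal $G$-space with torsion-free stabilizers. Let $H\supseteq H_0(G,Y)$ be a countable abelian group with $H/H_0(G,Y)$ torsion-free. Then there are a free minimal amenable action of $G$ on the Cantor set $X$ and a surjective $G$-map $\pi\colon X\to Y$ such that
\begin{enumerate}
\item there is an isomorphism $H_0(G,X)\cong H$ under which $\pi^*$ is the inclusion;
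\item $\pi^*\colon H_n(G,Y)\to H_n(G,X)$ is an isomorphism for all $n\ge1$; and
\item $C(X)\rtimes G$ is a UCT Kirchberg algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Begin with any model $Z_1$, with $\lambda_1=2$, and with the homomorphism $\phi_1$ induced by $\E$. We construct stages $(Z_m,\lambda_m,\phi_m)$ and finite lists $F_m$ of integer-valued functions on $X_m:=Z_m(\lambda_m)$. Stage $m+1$, with a map $\theta_m\colon X_{m+1}\to X_m$, is an $F_m$-refinement of stage $m$, and $F_{m+1}$ contains $F_m\circ\theta_m$. Once a function is listed, its value in $H$ therefore never changes. We arrange the following.
\begin{enumerate}
\item[(a)] Every element of $H$ is the value of a listed function.
\item[(b)] Every element of every $C(X_m,\Z)$ has a pullback that is listed.
\item[(c)] Every listed function with value $0$ has a pullback equivalent to $0$.
\item[(d)] Every clopen subset of every $X_m$ has a pullback that is empty or full.
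\end{enumerate}
Each stage contributes countably many requirements. Each requirement can be met in one step, by enlarging the list or by Proposition~\ref{prop:refine}, and it remains met afterwards. So a diagonal enumeration meets them all.

Let $X=\varprojlim(X_m,\theta_m)$. This is a $G$-space, and it is free and amenable because it maps to $X_1$. By (d), every nonempty clopen subset of $X$ is the preimage of a full set, so $X$ is minimal. As $G$ is infinite, $X$ is a Cantor set. The map $\pi\colon X\to Y$ is surjective because $Y$ is minimal.

By (b), the eventual values of the $\phi_m$ define a homomorphism $H_0(G,X)\to H$ extending the inclusion of $H_0(G,Y)$. It is surjective by (a) and injective by (c). This proves (1).

For $n\ge1$, each map $H_n(G,Y)\to H_n(G,X_m)$ is injective. The map $\theta_m$ is over $Y$ and takes values in $Z_m(\lambda'')$ for some $\lambda''<\lambda_m$. By Lemma~\ref{lem:homotopy}(1), the image of $\theta_m^*$ in $H_n(G,X_{m+1})$ lies in the image of $H_n(G,Y)$. Passing to the direct limit proves (2).

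By Lemma~\ref{lem:compress}, every nonempty clopen set $U\subseteq X$ satisfies $2\precsim1_U$. So (3) follows from the results quoted in \S\ref{sub:K}.
\end{proof}

\begin{theorem}\label{thm:K}
In Theorem~\ref{thm:homology}, take $H=H_0(G,Y)\oplus A$, where $A$ is a countable torsion-free abelian group. Then
\begin{align*}
\big(K_0(C(X)\rtimes G),[1]\big)&\cong\big(\Ktop_0(G;C(Y))\oplus A,\ (u_Y,0)\big),\\
K_1(C(X)\rtimes G)&\cong\Ktop_1(G;C(Y)).
\end{align*}
On $\Ktop_*(G;C(Y))$, these identifications are given by $\pi^*$ followed by assembly.
\end{theorem}

\begin{proof}
Let $N=C(X,\Z)/\pi^*C(Y,\Z)$. By Theorem~\ref{thm:homology} and the long exact sequence in homology, $H_0(G;N)=A$ and $H_n(G;N)=0$ for $n\ge1$. The mapping cone $B$ of $\pi^*\colon C(Y)\to C(X)$ has $K_0(B)=0$ and $K_1(B)=N$. Hence \eqref{eq:ss} gives $k_0(B)=0$ and $k_1(B)=A$, and we obtain an exact sequence
\[
0\to k_0(C(Y))\to k_0(C(X))\to A\to k_1(C(Y))\to k_1(C(X))\to0.
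\]
By naturality of the edge map, the composite $H_0(G,X)\to k_0(C(X))\to A$ is the projection onto $A$. So $k_0(C(X))\to A$ is split surjective, and the map on $k_1$ is an isomorphism. Now apply (K1) and (K2), and note that $\pi^*u_Y=u_X$.
\end{proof}

\subsection{An obstruction to realization}\label{sub:obstruction}

The following standard computation shows that some contribution from the group to the $K$-theory is unavoidable.

\begin{proposition}
Let $G$ be the fundamental group of a closed orientable surface of genus at least $2$, and let $X$ be a minimal amenable $G$-space. Then $K_0(C(X)\rtimes G)$ has $\Z$ as a direct summand. In particular, $C(X)\rtimes G$ is not a Cuntz algebra $\mathcal O_n$ with $n<\infty$.
\end{proposition}

\begin{proof}
The homology of $G$ vanishes above degree $2$, and $K_1(C(X))=0$, so \eqref{eq:ss} degenerates. By (K1) and (K2), the group $K_0(C(X)\rtimes G)$ maps onto $H_2(G,X)$. Poincar\'e duality identifies the latter with $C(X,\Z)^G$, which is $\Z$ by minimality.
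\end{proof}

\section{A summary of consequences}\label{sec:summary}

In this section $G$ is a countable exact non-amenable group. We call an action \emph{a Kirchberg action} if it is a free minimal amenable action on the Cantor set whose crossed product is a UCT Kirchberg algebra.

\subsection{Torsion-free groups}

\begin{corollary}\label{cor:tf}
Suppose that $G$ is torsion-free, and let $A$ be a countable torsion-free abelian group. Then $G$ has a Kirchberg action on a space $X$ whose crossed product satisfies
\[
(K_0,[1],K_1)\cong\big(K_0(BG)\oplus A,\ ([\mathrm{pt}],0),\ K_1(BG)\big).
\]
If $A=0$, then $H_*(G,X)\cong H_*(G;\Z)$, and the inclusion $C^*_r(G)\subseteq C(X)\rtimes G$ is an isomorphism on $K$-theory if and only if $G$ satisfies the Baum--Connes conjecture.
\end{corollary}

\begin{proof}
Let $Y$ be a point in Theorems~\ref{thm:homology} and~\ref{thm:K}. When $A=0$, naturality of assembly shows that the composite
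\[
K_*(BG)\to K_*(C^*_r(G))\to K_*(C(X)\rtimes G)
\]
is an isomorphism. So either map is an isomorphism if and only if the other is.
\end{proof}

Table~\ref{tab} lists some instances. Higman's group is an iterated amalgam of solvable Baumslag--Solitar groups, so it is exact. It contains a nonabelian free group, and it has a finite acyclic classifying space \cite{DV}. With $A=0$, the last row therefore describes $\mathcal O_\infty$.

\begin{table}[ht]
\begin{tabular}{|l|c|c|}\hline
Group & $K_0$ & $K_1$\\ \hline
free group $F_n$, $n\ge2$ & $\Z\oplus A$ & $\Z^n$\\
orientable surface group of genus $g\ge2$ & $\Z^2\oplus A$ & $\Z^{2g}$\\
$F_m\times F_n$, $m,n\ge2$ & $\Z^{1+mn}\oplus A$ & $\Z^{m+n}$\\
Higman's group & $\Z\oplus A$ & $0$\\ \hline
\end{tabular}
\medskip
\caption{Algebras given by Corollary~\ref{cor:tf}. In each row the unit generates the first copy of $\Z$.}\label{tab}
\end{table}

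\subsection{Arbitrary exact non-amenable groups}

\begin{corollary}
The group $G$ has continuum many Kirchberg actions whose crossed products have pairwise non-isomorphic $K_0$-groups, in each of which the unit has infinite order.
\end{corollary}

\begin{proof}
Every countably infinite group has a free minimal action on the Cantor set with an invariant probability measure \cite[Theorem~1]{Ele}. Let $Y$ be such an action. Then $C(Y)\rtimes G$ has a tracial state, so $u_Y$ has infinite order in the countable group $L=\Ktop_0(G;C(Y))$.

For each set $\mathcal P$ of primes, Theorem~\ref{thm:K} gives a Kirchberg action with $K_0\cong L\oplus\Z[\mathcal P^{-1}]$ and unit $(u_Y,0)$. The element $(0,1)$ is divisible by all powers of a prime exactly when that prime lies in $\mathcal P$. The elements of a countable group determine only countably many sets of primes in this way. So each isomorphism class arises from at most countably many $\mathcal P$, and there are continuum many classes.
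\end{proof}

\begin{corollary}
Every countable torsion-free abelian group is $H_0(G,X)$ for some Kirchberg action of $G$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:homology}, it suffices to find a free minimal $G$-space $Y$ with $H_0(G,Y)=0$. Since $G$ is non-amenable, every bounded function $G\to\Z$ is a finite sum of terms $f-gf$ with $f\colon G\to\Z$ bounded \cite{BW}. Pull back the clopen subsets of a free $G$-space along an orbit map. Enlarge this family to a countable invariant Boolean algebra of subsets of $G$ in which every indicator function has such an expression, with the level sets of each $f$ in the algebra. Its Stone space is a free $G$-space with $H_0=0$. Restriction to a closed invariant subset is surjective on $H_0$, so any minimal subset serves as $Y$.
\end{proof}

\end{document}
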